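\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Random processes with immigration:\\ a short proof of convergence to stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a superposition of i.i.d.\ processes started at the epochs of a nonlattice renewal process with finite mean. Under direct Riemann integrability conditions, Iksanov, Marynych and Meiners showed that $Y(t+\cdot)$ converges to a stationary process as $t\to\infty$, either in the sense of finite-dimensional distributions or in the $J_1$-topology. We obtain both statements from a telescoping sum and one application of the classical key renewal theorem. The proof needs neither their independence assumption nor their condition excluding simultaneous jumps.
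\end{abstract}

\section{Introduction}

Let $D(\R)$ be the space of c\`adl\`ag functions from $\R$ to $\R$. Consider a pair $(X,\xi)$ in which $X$ is a random element of $D(\R)$ vanishing on $(-\infty,0)$ and $\xi$ is a random variable with values in $(0,\infty)$. The two components may be dependent. Given independent copies $(X_k,\xi_k)$, $k\in\N$, of this pair, put $S_0:=0$, $S_k:=\xi_1+\dots+\xi_k$ and
\[
Y(t):=\sum_{k\ge0}X_{k+1}(t-S_k),\qquad t\in\R.
\]
The process $Y$ is known as a \emph{random process with immigration}; see \cite{Iks} for the general theory.

Iksanov, Marynych and Meiners \cite[Theorem 2.2]{IMM} proved that $Y(t+\cdot)$ approaches a stationary process $Y^*$ when $X$ decays fast enough and is independent of $\xi$. They start from weak convergence of the point process $\sum_k\delta_{t-S_k}$, deduced from the theorem for deterministic $X$ that was proved by coupling in \cite{IMM14}. They then show that a truncated summation map is almost surely continuous, and finally remove the truncation. In the $J_1$-topology, the continuity step requires a hypothesis that prevents two summands from jumping together. Marynych \cite{Mar} extended this scheme to dependent $X$ and $\xi$ by means of marked point processes, keeping a hypothesis of the same kind. Basrak and Dajakovi\'c \cite{BD} later gave a coupling proof of the underlying limit theorem for marked point processes.

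The proof below uses none of these steps. For a bounded Lipschitz functional $F$ with $F(0)=0$, let $z(t)$ be the expected change in $F(Y(t+\cdot))$ caused by the first immigrant. Deleting the immigrants one by one, the oldest first, gives two exact identities:
\begin{equation}\label{eq:idea}
\E F(Y(t+\cdot))=\sum_{k\ge0}\E z(t-S_k),\qquad
\E F(Y^*)=\frac1{\E\xi}\int_\R z(s)\,{\rm d}s .
\end{equation}
The Lipschitz property bounds $z$ in terms of $X$ alone. The key renewal theorem then says that the first quantity converges to the second.

The first identity is the solution of a renewal equation whose free term involves the unknown law. This is an old device. Integral equations for generating functions underlie the early one-dimensional results for branching processes with immigration and infinite-server queues \cite{Jag,Kap,PK}, and such free terms are the basis of Goldie's implicit renewal theory \cite{Gol}. The point here is to apply the device directly to functionals of the path.

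\section{Main results}

We first describe the limit process and the mode of convergence. Throughout, $\theta_tx:=x(t+\cdot)$.

\subsection{The stationary process with immigration}

Assume that $\mu:=\E\xi<\infty$. Following \cite{IMM,Mar}, take independent random elements $U$ and $(X_k,\xi_k)$, $k\in\Z$. Here $U$ is uniform on $[0,1]$, the pairs with $k\ne0$ are copies of $(X,\xi)$, and the remaining pair is size-biased:
\begin{equation}\label{eq:bias}
\P\{(X_0,\xi_0)\in\cdot\}=\mu^{-1}\E\big[\xi\1_{\{(X,\xi)\in\cdot\}}\big].
\end{equation}
Define $(S_k^*)_{k\in\Z}$ by $S_0^*:=U\xi_0$ and $S_k^*-S_{k-1}^*=\xi_k$, and set
\begin{equation}\label{eq:Ystar}
Y^*(u):=\sum_{k\in\Z}X_k(u+S_k^*),\qquad u\in\R.
\end{equation}
Thus $S_k^*$ is the age at time $0$ of the immigrant carrying $X_k$.

If $X$ and $\xi$ are independent, then $(X_k)_{k\in\Z}$ is i.i.d.\ and independent of $(S^*_k)_{k\in\Z}$. Replacing $X_k$ by $X_{k+1}$ in \eqref{eq:Ystar} then leaves the joint law of the summands unchanged and gives the definition used in \cite{IMM}.

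\subsection{Convergence in $D(\R)$}

The $J_1$-topology on $D[a,b]$ is generated by the metric
\[
\rho(x,y):=\inf_\lambda\Big(\sup_{u\in[a,b]}|x(\lambda(u))-y(u)|\vee\sup_{u\in[a,b]}|\lambda(u)-u|\Big),
\]
where $\lambda$ runs over the increasing homeomorphisms of $[a,b]$. In particular, $\rho$ is at most the uniform distance. The space $D(\R)$ carries its usual $J_1$-topology. The Borel $\sigma$-fields of these spaces are generated by the evaluations, so addition, restriction and $(t,x)\mapsto\theta_tx$ are measurable. We write $\Rightarrow$ for weak convergence and use two standard facts.
\begin{itemize}
\item[(W1)] In a separable metric space, $Z_t\Rightarrow Z$ if $\E F(Z_t)\to\E F(Z)$ for every bounded Lipschitz function $F$ \cite[Theorem 11.3.3]{Dud}.
\item[(W2)] $Z_t\Rightarrow Z$ in $D(\R)$ if $Z_t|_{[a,b]}\Rightarrow Z|_{[a,b]}$ in $D[a,b]$ for all $a<b$ \cite[Section 2]{Whi}.
\end{itemize}

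\subsection{Main result}

For $t\in\R$ and $\varepsilon>0$, put
\[
G(t):=\E\big[|X(t)|\wedge1\big],\qquad
H_\varepsilon(t):=\E\Big[\sup_{u\in[t,t+\varepsilon]}|X(u)|\wedge1\Big].
\]
We abbreviate ``directly Riemann integrable'' to dRi.

\begin{thm}\label{thm:main}
Let $\xi$ have a nonlattice distribution with finite mean $\mu$.
\begin{itemize}
\item[(a)] Let $G$ be dRi on $[0,\infty)$. Then for each $u\in\R$ the series \eqref{eq:Ystar} converges absolutely a.s., and for all $n\in\N$ and $u_1<\dots<u_n$,
\[
\big(Y(t+u_1),\dots,Y(t+u_n)\big)\Rightarrow\big(Y^*(u_1),\dots,Y^*(u_n)\big),\qquad t\to\infty.
\]
\item[(b)] Let $H_\varepsilon$ be dRi on $[0,\infty)$ for some $\varepsilon>0$. Then a.s.\ the series \eqref{eq:Ystar} converges locally uniformly, so that $Y^*\in D(\R)$, and
\[
Y(t+\cdot)\Rightarrow Y^*\quad\text{in }D(\R),\qquad t\to\infty.
\]
\end{itemize}
\end{thm}

\begin{rem}
Theorem 2.2 of \cite{IMM} assumes in addition that $X$ and $\xi$ are independent and, in part (b), that
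\begin{equation}\label{eq:nojumps}
\P\{S_j=p-q\}=0\quad\text{for all $j\in\N$ and all fixed discontinuities $p,q$ of $X$}.
\end{equation}
Independence was removed in \cite{Mar}. We have not found the removal of \eqref{eq:nojumps} in the literature. The earlier proofs need it because they perturb each renewal epoch separately, and addition can be $J_1$-discontinuous at paths with a common jump. We only ever translate the sum as a whole.
\end{rem}

\section{Discussion of the assumptions of Theorem \ref{thm:main}}\label{sec:dri}

Let $f:\R\to\R$ be a Borel function vanishing on some left half-line. Then $f$ is dRi if and only if it is continuous almost everywhere and
\begin{equation}\label{eq:sum}
\sum_{j\in\Z}\ \sup_{t\in[j,j+1]}|f(t)|<\infty .
\end{equation}
For such $f$, and for nonlattice $\xi$ with mean $\mu<\infty$, the key renewal theorem states that
\begin{equation}\label{eq:krt}
\lim_{t\to\infty}\sum_{k\ge0}\E f(t-S_k)=\frac1\mu\int_\R f(s)\,{\rm d}s.
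\end{equation}
See \cite[Section V.4]{Asm} for both statements. The usual versions, for nonnegative functions on $[0,\infty)$, give ours after a translation and a splitting into positive and negative parts.

The functions $G$ and $H_\varepsilon$ are bounded by $1$ and vanish on a left half-line. Hence $G$ satisfies \eqref{eq:sum} in part (a) of the theorem, and $H_\varepsilon$ satisfies it in part (b). Nothing else about these functions will be used. Note that \eqref{eq:sum} is preserved by translations and finite sums, and that it passes to any function of smaller modulus.

\section{An application}

\begin{example}
Let $X(t)=\1_{\{0\le t<\eta\}}$, where $\eta\ge0$ and $\E\eta<\infty$. Then $Y$ counts the customers in an infinite-server queue whose service times are distributed as $\eta$. On $[0,\infty)$ the function $H_\varepsilon(t)=\P\{\eta>t\}$ is nonincreasing and integrable, hence dRi. So $Y(t+\cdot)\Rightarrow Y^*$ in $D(\R)$ for every nonlattice $\xi$ with finite mean. This includes the case $\eta=1$ and $\P\{\xi=1\}=\P\{\xi=\sqrt2\}=1/2$, in which arrivals can coincide with departures and \eqref{eq:nojumps} fails.
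\end{example}

\section{Proof of Theorem \ref{thm:main}}

Consider sequences $w=((x_1,s_1),(x_2,s_2),\dots)$ in which each $x_j\in D(\R)$ vanishes on $(-\infty,0)$, each $s_j$ is positive, and $\sum_js_j=\infty$. Such a sequence defines a path
\[
y_w:=\sum_{j\ge0}x_{j+1}(\cdot-s_1-\dots-s_j),
\]
which lies in $D(\R)$ because the sum is locally finite. We shall use the random sequences
\begin{align*}
W_k&:=\big((X_{k+1},\xi_{k+1}),(X_{k+2},\xi_{k+2}),\dots\big),&&k\ge0,\\
W_k^*&:=\big((X_k,\xi_k),(X_{k-1},\xi_{k-1}),\dots\big),&&k\in\Z.
\end{align*}
Each lists one immigrant, of $Y$ or of $Y^*$ respectively, followed by all the younger ones. Write $W:=W_0$, so that $Y=y_W$.

Two elementary lemmas precede the main argument. The first is the Campbell--Little--Mecke formula of Palm theory (see \cite[Chapter 1]{BB}) for a renewal process. We verify it directly.

\begin{lemma}\label{lem:campbell}
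For every measurable $\psi\ge0$,
\[
\E\sum_{k\in\Z}\psi(S_k^*,W_k^*)=\frac1\mu\int_\R\E\psi(t,W)\,{\rm d}t .
\]
The same holds for real-valued $\psi$ with $\int_\R\E|\psi(t,W)|\,{\rm d}t<\infty$.
\end{lemma}

\begin{proof}
It suffices to treat $\psi\ge0$. Let $\E^\circ$ refer to the law under which all the pairs $(X_k,\xi_k)$, including the one with $k=0$, are independent copies of $(X,\xi)$. Define $(T_k)_{k\in\Z}$ by $T_0:=0$ and $T_k-T_{k-1}=\xi_k$. Given the pairs, $S_k^*=T_k+U\xi_0$ has density $1/\xi_0$ on $[T_k-T_0,\,T_k-T_{-1}]$, while \eqref{eq:bias} contributes the weight $\xi_0/\mu$. Hence
\[
\E\psi(S_k^*,W_k^*)
=\frac1\mu\,\E^\circ\!\int_{T_k-T_0}^{T_k-T_{-1}}\psi(t,W_k^*)\,{\rm d}t
=\frac1\mu\,\E^\circ\!\int_{T_0-T_{-k}}^{T_0-T_{-k-1}}\psi(t,W_0^*)\,{\rm d}t,
\]
where the second equality comes from lowering all indices of the i.i.d.\ sequence by $k$. Now sum over $k$. The intervals $[-T_{-k},-T_{-k-1})$ partition $\R$ a.s., and under $\E^\circ$ the sequence $W_0^*$ has the law of $W$.
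\end{proof}

The second lemma is the familiar continuity of translations of a single path; compare \cite[Lemma 5.2]{IMM}.

\begin{lemma}\label{lem:shift}
If $x\in D(\R)$ is continuous at $t+a$ and $t+b$, then the map $s\mapsto(\theta_sx)|_{[a,b]}$ is $\rho$-continuous at $t$.
\end{lemma}

\begin{proof}
We may take $t=0$. For $0<4|s|<b-a$, let $\lambda$ fix $a$ and $b$, equal $u-s$ for $u\in[a+2|s|,\,b-2|s|]$, and be linear on the two remaining intervals. Then $|\lambda(u)-u|\le|s|$ everywhere. On the middle interval, $x(s+\lambda(u))=x(u)$. On each outer interval, both $u$ and $s+\lambda(u)$ lie within $2|s|$ of the corresponding endpoint, where $x$ is continuous. So $\rho(\theta_sx,x)\to0$ as $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove both parts at once. In part (a), let $K=\partial K=\{u_1,\dots,u_n\}$ and view restrictions of paths to $K$ as points of $\R^n$ with the maximum metric. In part (b), let $K=[a,b]$ and $\partial K=\{a,b\}$ with arbitrary $a<b$, and view restrictions as points of $(D[a,b],\rho)$. Put
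\[
\|x\|:=\sup_{u\in K}|x(u)|\wedge1,\qquad g(t):=\E\|\theta_tX\|.
\]
Then $g(t)=0$ for $t<-\max K$, and in the two parts respectively
\[
g(t)\le\sum_{i=1}^nG(t+u_i),\qquad
g(t)\le\sum_{0\le i\le(b-a)/\varepsilon}H_\varepsilon(t+a+i\varepsilon).
\]
By Section \ref{sec:dri}, $g$ satisfies \eqref{eq:sum}.

\medskip\noindent\emph{Existence of $Y^*$.}
Lemma \ref{lem:campbell} gives
\[
\E\sum_{k\in\Z}\|X_k(S_k^*+\cdot)\|=\frac1\mu\int_\R g(t)\,{\rm d}t<\infty.
\]
So a.s.\ the sum is finite, and the cap at $1$ affects only finitely many of its terms. Since c\`adl\`ag paths are locally bounded, \eqref{eq:Ystar} converges absolutely and uniformly on $K$ a.s. Taking $K=\{u\}$ in (a), and $K=[-m,m]$, $m\in\N$, in (b), proves the assertions about the series.

\medskip\noindent\emph{The effect of the first immigrant.}
By (W1) and (W2), it remains to show that $\E F(\theta_tY)\to\E F(Y^*)$ whenever $F(x)$ is a bounded Lipschitz function of $x|_K$. After subtracting a constant from $F$ and rescaling it, we may assume that
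\[
F(0)=0,\qquad |F(x)-F(y)|\le\|x-y\|.
\]
Define
\[
\Delta(t,w):=F(\theta_ty_w)-F\big(\theta_t(y_w-x_1)\big),\qquad z(t):=\E\Delta(t,W).
\]
Then $|\Delta(t,w)|\le\|\theta_tx_1\|\le1$, and therefore
\begin{equation}\label{eq:bound}
|z(t)|\le\E|\Delta(t,W)|\le g(t).
\end{equation}
The paths of $Y$ and $Y-X_1$ have countably many jumps. By Fubini's theorem, for almost every $t$ both processes are a.s.\ continuous at the finitely many points of $t+\partial K$. For such $t$, the function $\Delta(\cdot,W)$ is a.s.\ continuous at $t$; this is immediate in (a) and follows from Lemma \ref{lem:shift} in (b). By bounded convergence, $z$ is continuous at $t$. Together with \eqref{eq:bound}, this shows that $z$ vanishes on a left half-line and is dRi.

\medskip\noindent\emph{Proof of the first identity in \eqref{eq:idea}.}
Let $Y_k:=\sum_{j\ge k}X_{j+1}(\cdot-S_j)=y_{W_k}(\cdot-S_k)$. Then $Y_0=Y$, and $\theta_tY_k$ vanishes on $K$ once $S_k>t+\max K$. Hence
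\[
F(\theta_tY)=\sum_{k\ge0}\big(F(\theta_tY_k)-F(\theta_tY_{k+1})\big)=\sum_{k\ge0}\Delta(t-S_k,W_k).
\]
The sum of the absolute values of the terms is at most $\#\{k\ge0:S_k\le t+\max K\}$, which has finite mean. Since $W_k$ is a copy of $W$ independent of $S_k$, taking expectations gives $\E F(\theta_tY)=\sum_{k\ge0}\E z(t-S_k)$.

\medskip\noindent\emph{Proof of the second identity in \eqref{eq:idea}.}
Let $Y_k^*:=\sum_{j\le k}X_j(\cdot+S_j^*)=y_{W_k^*}(\cdot+S_k^*)$. Almost surely, $Y_k^*\to Y^*$ uniformly on $K$ as $k\to\infty$. Also, $Y_k^*$ vanishes on $K$ when $S_k^*<-\max K$, which holds for all sufficiently negative $k$. Hence
\[
F(Y^*)=\sum_{k\in\Z}\big(F(Y_k^*)-F(Y_{k-1}^*)\big)=\sum_{k\in\Z}\Delta(S_k^*,W_k^*).
\]
By \eqref{eq:bound}, Lemma \ref{lem:campbell} applies to $\psi=\Delta$ and gives $\E F(Y^*)=\mu^{-1}\int_\R z(s)\,{\rm d}s$.

\medskip
The key renewal theorem \eqref{eq:krt} with $f=z$ now reads $\E F(\theta_tY)\to\E F(Y^*)$, as required.
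\end{proof}

\end{document}
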